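\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\def\CM{Cohen--Macaulay }
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{end}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Effective bounds for F--rational Veronese subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a standard graded \CM domain over a perfect field of prime
characteristic, with an isolated singularity and a negative $a$--invariant. We
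prove that the Veronese subring $R^{(n)}$ is F--rational once $n$ exceeds an
explicit bound which depends only on the dimension of $R$. For rings which are
merely F--rational on the punctured spectrum, such a bound exists precisely in
dimensions at most three. In all dimensions we obtain a bound which is linear in
the \CM type, and for Gorenstein rings one which is asymptotically optimal.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, a {\it graded ring}\/ is a commutative $\mathbb N$--graded
algebra $R$ of finite type over a field $R_0=K$ of prime characteristic $p$. It
is {\it standard graded}\/ if it is generated by $R_1$. We write $m$ for the
homogeneous maximal ideal, $d$ for the dimension, and $a(R)$ for the top degree
of $H^d_m(R)$.

In the tight closure theory of Hochster and Huneke \cite{HH}, the role of
rational singularities is played by F--rational rings. In characteristic zero, a
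graded \CM normal isolated singularity with negative $a$--invariant is rational.
In characteristic $p$ such a ring need not be F--rational, but Singh showed that
this is remedied by passing to Veronese subrings: if $R$ is a graded \CM domain
which is F--rational on the punctured spectrum, then $R^{(n)}$ is F--rational
for all $n\gg0$ if and only if $[H^d_m(R)]_0=0$, see
\cite[Proposition 3.1]{Si}. The argument does not say how large $n$ has to be,
and that is the question we study.

To describe the results, suppose that $R$ is a standard graded \CM domain over
an algebraically closed field, that $R$ is F--rational on the punctured
spectrum, and that $a(R)<0$. Our main result, Theorem \ref{main}, is that if $R$
has an isolated singularity, or more generally a singular locus of dimension at
most one, then $R^{(n)}$ is F--rational for all
$$
n\ \ge\ 3^{d/3}\,d .
$$
The bound involves neither the characteristic, nor the embedding dimension, nor
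the multiplicity. If $d\ge3$ and $p\ge d-1$, it improves to $n\ge(d-1)(d-2)$.
When $d=3$ the hypotheses on the singular locus and on $p$ hold automatically,
and so $R^{(n)}$ is F--rational for every $n\ge2$. This is best possible.

One would like a bound in terms of $d$ under Singh's hypotheses alone. We show
that there is none: for every prime $p$ and every $d\ge4$ we construct rings as
above for which $R^{(n)}$ fails to be F--rational with $n$ arbitrarily large.
For $d=4$ their singular loci have dimension at most two, so the hypothesis on
the singular locus in the main theorem cannot be relaxed. What is true in
general, Theorem \ref{type}, is that $R^{(n)}$ is F--rational for $n>d(t+d-1)$,
where $t$ is the \CM type of $R$. Our examples show that linear growth in $t$ is
necessary. Theorems \ref{type} and \ref{main} are proved for arbitrary gradings.
For standard graded Gorenstein rings we determine the best bound asymptotically:
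for each fixed $p$ it is
$$
(1-1/p)\,d^2+O(d\log d).
$$

The closest effective results known to us concern complete intersections.
Building on work of Fedder \cite{Fe} and of Bhatt and Singh
\cite[Theorem 3.5]{BS}, Canton \cite{Ca} proved that if $R$ is a complete
intersection of forms whose degrees add up to $\delta$, and $R$ is F--pure on the
punctured spectrum, then Frobenius acts injectively on $H^d_m(R)$ in degrees less
than $-d\delta$. The proof of our main theorem uses the Cartier operator in the
manner of Hara \cite{Ha} and of Mehta and Srinivas \cite{MS}, but requires no
lifting of $R$ and no assumption that $p$ is large. The new ingredient is a bound
for the local cohomology of the modules of differential forms which depends only
on $d$ and $a(R)$. For smooth complex varieties, Scheiblechner \cite{Sc} gave a
bound of this kind which involves the degree and the codimension.

We have not found the optimal bound for isolated singularities. Fermat
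hypersurfaces show that a bound valid in all characteristics must be at least of
order $d^2/2$. We do not know whether a quadratic bound holds when $p<d-1$ and
the type is large.

\section{Preliminaries}

We use $q=p^e$ for a power of $p$. For a graded module $M$, we let $\End M$ be
the supremum of the degrees in which $M$ is nonzero. We abbreviate $a(R)$ to $a$.
The graded canonical module $\omega$ is the graded $K$--dual of $H^d_m(R)$. When
$R$ is Cohen--Macaulay, $\omega$ is a maximal \CM module with
$\End H^d_m(\omega)=0$, and its minimal number of generators is the {\it type}\/
of $R$.

Let $F$ be the Frobenius action on $H^d_m(R)$; it multiplies degrees by $p$. For
a domain $R$, the tight closure $0^*$ of zero in $H^d_m(R)$ consists of the
elements $\eta$ for which some nonzero $c\in R$ kills $F^e(\eta)$ for all
$e\gg0$. It is stable under $F$ and contains the kernel of $F$. We use the
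following facts, as in \cite[\S2--3]{Si}. A \CM domain which is graded, or
excellent and local, is F--rational if and only if $0^*=0$. Direct summands of
regular rings are F--rational, and F--rational rings are normal. If $c\neq0$ and
$R_c$ is F--rational, then a power of $c$ kills $0^*$, by \cite{Ve}. Finally, the
top local cohomology module of $R^{(n)}=\oplus_iR_{in}$ is
$\oplus_i[H^d_m(R)]_{in}$, by \cite[Theorem 3.1.1]{GW}.

\begin{defn}
We say that $R$ {\it satisfies}\/ $(*)$ if it is a graded \CM domain of dimension
$d\ge2$ which is F--rational on $\Spec R-\{m\}$. In this case we let $N$ be the
kernel of $F$ on $H^d_m(R)$, and set
$$
\nu(R)=\sup\big(\{0\}\cup\{n\ge1 : N_{-n}\neq0\}\big).
$$
\end{defn}

A ring satisfying $(*)$ is normal, by Serre's criterion. The next lemma is
Singh's argument with the degrees recorded.

\begin{lem}\label{reduce}
Let $R$ satisfy $(*)$.

\noindent$(1)$\quad The module $N$ has finite length.

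\noindent$(2)$\quad If $[H^d_m(R)]_0=0$, then $R^{(n)}$ is F--rational for all
$n>\max\{a,\nu(R)\}$.

\noindent$(3)$\quad If $n\ge1$ and $N_{-n}\neq0$, then $R^{(n)}$ is not
F--rational.
\end{lem}

\begin{proof}
The Artinian module $0^*$ is killed by a power of $m$, so it has finite length,
and this gives (1). Suppose $0^*\neq0$, and let $-k$ be the least degree of a
nonzero homogeneous component of an element of $0^*$. If $k>0$, then $F$ kills
that component, because $0^*$ is stable under $F$ and $-pk<-k$. Thus
$k\le\nu(R)$, and all components of elements of $0^*$ have degrees between
$-\nu(R)$ and $a$. The tight closure of zero for $R^{(n)}$ lies in $0^*$ and
involves only degrees divisible by $n$. This proves (2). In (3), Frobenius is not
injective on the top local cohomology module of $R^{(n)}$.
\end{proof}

Thus when $a<0$, the integer $\nu(R)$ is the largest $n$ for which $R^{(n)}$ is
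not F--rational, or zero if there is no such $n$. We shall estimate it by means
of complexes which are almost exact. This technique is due to Gruson, Lazarsfeld
and Peskine \cite{GLP}; for the form used here see \cite[\S3]{Ch}.

\begin{lem}\label{complex}
Let $R$ be a graded ring of dimension $d$, and let $\dots\to C_1\to C_0\to0$ be a
complex of finitely generated graded modules, each of which is maximal \CM or
zero.

\noindent$(1)$\quad If $\dim H_l(C)\le1$ for all $l\ge1$, then
$\End H^i_m(H_0(C))\le\End H^d_m(C_{d-i})$ for $0\le i\le d$.

\noindent$(2)$\quad If every $H_l(C)$ has finite length, then
$\End H_l(C)\le\End H^d_m(C_{d+l})$ for all $l$.
\end{lem}

\begin{proof}
Tensor $C$ with the \v Cech complex on a homogeneous system of parameters. By one
spectral sequence, the $i$-th cohomology $\mathbb H^i$ of the total complex is a
subquotient of $H^d_m(C_{d-i})$. The other spectral sequence is
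$H^i_m(H_l(C))\Rightarrow\mathbb H^{i-l}$. In case (1), no differential enters
$H^i_m(H_0(C))$, and those leaving it land in subquotients of
$H^{i+l+1}_m(H_l(C))=0$, where $l\ge1$. Hence $H^i_m(H_0(C))$ is a quotient of
$\mathbb H^i$. In case (2) we get $H_l(C)\cong\mathbb H^{-l}$.
\end{proof}

\begin{rem}\label{hyper}
Let $R=S/fS$, where $S=K[X_0,\dots,X_d]$ is standard graded and $f$ is a form of
degree $\delta$. Then $H^d_m(R)$ is the annihilator of $f$ in
$H^{d+1}_m(S)(-\delta)$, and its Frobenius action is $f^{p-1}F$. Let
$\mathfrak c=(X_0^{c_0},\dots,X_d^{c_d})$ with all $c_i\ge1$. If
$f\in\mathfrak c$ and $f^{p-1}\in\mathfrak c^{[p]}$, it follows that
$[1/X_0^{c_0}\dotsm X_d^{c_d}]$ is a nonzero element of $N$, of degree
$\delta-\sum c_i$.
\end{rem}

\section{A bound in terms of the type}

We first make \cite[Proposition 3.1]{Si} effective, for an arbitrary grading and
an arbitrary field. The first step of the proof is in the spirit of Smith's work
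on adjoint linear systems \cite{Sm}.

\begin{thm}\label{type}
Let $R$ satisfy $(*)$. Suppose that $R$ has type $t$ and is generated over $K$ in
degrees at most $w$. Then
$$
\nu(R)\ \le\ (t+d-1)\big(a+(d+1)w\big).
$$
If $[H^d_m(R)]_0=0$, then $R^{(n)}$ is F--rational for every $n$ greater than
this bound.
\end{thm}

\begin{proof}
Let $\mathbf x$ be a sequence of homogeneous generators of $R$ of positive
degrees at most $w$. Apply Lemma \ref{complex} (2) to the Koszul complexes of
$\mathbf x$ on $R$ and on $\omega$, and to that of the $p\,$th powers of
$\mathbf x$ on $\omega$. We get
\begin{equation}\label{koszul}
0\le a+dw,\qquad \End H_1(\mathbf x;\omega)\le(d+1)w,\qquad
\End\big(\omega/m^{[p]}\omega\big)\le pdw .
\end{equation}
In particular, the bound in the theorem is positive and exceeds $a$.

Let $\tau\subseteq\omega$ be the graded dual of $H^d_m(R)/N$, so that
$\omega/\tau$ is the graded dual of $N$. Suppose $\tau$ has a minimal generator
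of degree $n$. Then there is an element $\eta\notin N$ of degree $-n$ with
$m\eta\subseteq N$. Now $F(\eta)$ is a nonzero element of degree $-pn$ killed by
$m^{[p]}$, so $[\omega/m^{[p]}\omega]_{pn}\neq0$ by duality. Hence $n\le dw$.

Let $E\to\omega$ be a minimal graded free cover. The module $E$ has rank $t$, and
its generators have degrees at least $-a$. The kernel is generated by the first
syzygies of $\omega$ over the polynomial ring on $\mathbf x$, and so in degrees
at most $b=(d+1)w$, by \eqref{koszul}. Therefore $\omega/\tau$ is the cokernel of
a map $G\to E$, where $G$ is free and generated in degrees at most $b$.

The Buchsbaum--Rim complex of this map has terms $C_0=E$, $C_1=G$, and
$$
C_l=\Lambda^{t+l-1}G\otimes\Lambda^tE^*\otimes(\Sym^{l-2}E)^*
\quad\text{ for } l\ge2,
$$
and it is exact wherever the map is surjective, see \cite[\S A2.6]{Ei}. Since
$\omega/\tau$ has finite length, so does all the homology of $C$. The module
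$C_d$ is generated in degrees at most $(t+d-1)b+(t+d-2)a$, and Lemma
\ref{complex} (2) gives $\End(\omega/\tau)\le(t+d-1)(a+b)$. The last assertion
follows from Lemma \ref{reduce}.
\end{proof}

\section{Modules of differential forms}

In this section $R$ is a graded \CM ring of dimension $d\ge2$, generated over $K$
in degrees at most $w$. We write $\Omega^j$ for $\Lambda^j\Omega_{R/K}$, graded
so that the exterior derivative preserves degrees, and we set
\begin{equation}\label{r}
r=dw+\max\{a,-w\},\qquad \rho_l=3^{l/3}(r+w).
\end{equation}
Note that $r\ge(d-1)w$, and that $r=d-1$ if $w=1$ and $a<0$.

We shall resolve $\Omega^j$, away from the singular locus, by an exterior power
of the cotangent complex; see \cite{Iy} for simplicial resolutions. We need the
d\'ecalage isomorphisms of Quillen and Illusie \cite[I.4.3.2.1]{Il}: if $E$ is a
simplicial vector space and $E[1]$ its suspension, then there are natural
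isomorphisms
\begin{equation}\label{dec}
\pi_l\Sym^s(E[1])\cong\pi_{l-s}\Lambda^sE,\qquad
\pi_l\Lambda^s(E[1])\cong\pi_{l-s}\Gamma^sE,
\end{equation}
where $\Gamma^s$ denotes the divided power. The filtration by powers of $J$ in
the proof below is the one which gives Quillen's fundamental spectral sequence
\cite{Qu}.

\begin{prop}\label{forms}
Suppose that $R$ is smooth over $K$ outside a closed set of dimension at most
one. Let $j\ge1$ and $2\le i\le d$.

\noindent$(1)$\quad If $p\ge d-1$, then $\End H^i_m(\Omega^j)\le a+jw+(d-i)r$.

\noindent$(2)$\quad If $d\ge3$, then
$\End H^i_m(\Omega^j)\le a+(j-1)w+\rho_{d-i}$.
\end{prop}

\begin{proof}
Write $R$ as a quotient of $S=\Sym V$, where $V$ is a finite dimensional graded
vector space with degrees between $1$ and $w$. Lemma \ref{complex} (2), applied
to the Koszul complex, gives
\begin{equation}\label{betti}
\End\Tor^S_l(R,K)\le a+(d+l)w\le r+lw .
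\end{equation}
Choose a graded simplicial resolution $P\to R$ in which $P_0=S$ and each $P_l$ is
a polynomial ring over $S$ in finitely many variables of positive degree. Write
$P\otimes_SK=K\oplus J$, where $J$ is the ideal of elements of positive degree,
and let $W=J/J^2$. Then $W_0=0$, $J^s/J^{s+1}=\Sym^sW$, and
$\pi_l(J)=\Tor^S_l(R,K)$ for $l\ge1$.

Let $E$ be the graded simplicial vector space whose normalized complex has
$\pi_{k+1}(W)$ in homological degree $k$, with zero differential. Then $W$ is
homotopy equivalent to $E[1]$, and $E_k$ is a direct sum of copies of
$\pi_1(W),\dots,\pi_{k+1}(W)$. For $s\ge1$, let $\Theta^s$ stand for either of
$\Sym^sW$ and $\Lambda^sW$. By \eqref{dec} we have $\pi_l(\Theta^s)=0$ for $l<s$,
and
\begin{equation}\label{crude}
\End\pi_l(\Theta^s)\ \le\ s\cdot\max_{0\le k\le l-s}\End\pi_{k+1}(W)
\quad\text{ for } l\ge s.
\end{equation}
If $s<p$, then $\Theta^s$ is a direct summand of $W^{\otimes s}$, and the
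K\"unneth formula gives
\begin{equation}\label{fine}
\End\pi_l(\Theta^s)\ \le\ \max\Big\{\sum_{c=1}^s\End\pi_{k_c}(W)\ :\
k_c\ge1,\ \sum_{c=1}^s k_c=l\Big\}.
\end{equation}
The filtration of $J$ by its powers is finite in each internal degree. The exact
sequence $\pi_{l+1}(J)\to\pi_{l+1}(W)\to\pi_l(J^2)$ and \eqref{betti} therefore
show that
\begin{equation}\label{rec}
\End\pi_{l+1}(W)\ \le\ \max\Big\{r+(l+1)w,\ \max_{2\le s\le l}
\End\pi_l(\Sym^sW)\Big\}.
\end{equation}

In case (1) we claim that
\begin{equation}\label{one}
\End\pi_l(\Theta^s)\le sw+lr\quad\text{ and }\quad
\End\pi_{l+1}(W)\le w+(l+1)r
\end{equation}
for $0\le l\le d-2$. We use induction on $l$, and need only consider $s\le l$, so
that $s<p$. The first inequality follows from \eqref{fine} and the inductive
hypothesis. The second then follows from \eqref{rec}, since $w\le r$ and
$(s-1)w\le r$.

In case (2) we claim that
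\begin{equation}\label{two}
\End\pi_l(\Theta^s)\le\rho_l\quad\text{ and }\quad\End\pi_{l+1}(W)\le\rho_l
\end{equation}
for all $l\ge0$. Every positive integer $s$ satisfies $s\le3^{s/3}$, so
$s\rho_{l-s}\le\rho_l$, and the first inequality follows from \eqref{crude} and
the inductive hypothesis. Since $r+w\ge3w$, we have
$r+(l+1)w\le(1+l/3)(r+w)\le\rho_l$, and the second follows from \eqref{rec}.

Now let $L=\Omega_{P/K}\otimes_PR$ be the cotangent complex. Then $\Lambda^jL$ is
a simplicial module with finitely generated graded free terms, and
$\pi_0(\Lambda^jL)=\Omega^j$. After localizing at a smooth point, $L$ is homotopy
equivalent to the constant simplicial module $\Omega^1$. Hence
$\pi_l(\Lambda^jL)$ has dimension at most one for $l\ge1$. Splitting off a
contractible summand from the chain complex of $\Lambda^jL$, we obtain a complex
$C$ of graded free modules with the same homology, and with
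$C_l\otimes_RK\cong\pi_l\Lambda^j(L\otimes_RK)$. The exact sequence
$$
0\to V\to L\otimes_RK\to W\to0,
$$
in which $V$ is constant, yields a filtration of $\Lambda^j(L\otimes_RK)$ with
factors $\Lambda^{j-s}V\otimes\Lambda^sW$ for $0\le s\le j$. The factor with
$s=0$ contributes only to $C_0$, in degrees at most $jw$. By \eqref{one} and
\eqref{two}, for $l\le d-2$ the module $C_l$ is thus generated in degrees at most
$jw+lr$ in case (1), and at most $(j-1)w+\rho_l$ in case (2). Lemma
\ref{complex} (1) completes the proof.
\end{proof}

\section{Isolated singularities}

The following lemma is the argument of \cite{Ha, MS}, carried out on $\Spec R$
and allowing a curve of singular points.

\begin{lem}\label{cartier}
Let $R$ satisfy $(*)$, with $K$ perfect and with a singular locus of dimension at
most one. If $N_{-n}\neq0$, then either
$[H^i_m(\Omega^{d+1-i})]_{pn}\neq0$ for some $2\le i\le d$, or
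$[H^{i+1}_m(\Omega^{d+1-i})]_n\neq0$ for some $2\le i\le d-1$.
\end{lem}

\begin{proof}
Assume that all these groups vanish. Let $U$ be the smooth locus. A map of
finitely generated modules which is an isomorphism on $U$ has kernel and cokernel
of dimension at most one, and so induces surjections on $H^i_m$ for $i\ge2$.

For a graded module $M$, let $F_*M$ be $M$ with $R$ acting through Frobenius,
graded by $\frac1p\mathbb Z$ with $[F_*M]_n=M_{pn}$. Let $B^j\subseteq Z^j$ be
the boundaries and cycles in the $R$--linear de~Rham complex
$F_*\Omega^\bullet$. The inverse Cartier operator $\Omega^j\to Z^j/B^j$ is
$R$--linear, preserves degrees, and is an isomorphism on $U$. As $R$ is normal,
$\omega=H^0(U,\Omega^d)$. The trace map $\Tr\colon F_*\omega\to\omega$, which is
dual to the Frobenius action on $H^d_m(R)$, restricts on $U$ to the Cartier
operator; see \cite[\S1.3]{BK} for these facts on smooth varieties. We therefore
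have a map $B^d\to\ker\Tr$ which is an isomorphism on $U$.

For $2\le i\le d$ and $j=d+1-i$, consider the exact sequences
\begin{gather*}
H^i_m(F_*\Omega^j)\to H^i_m(B^{j+1})\to H^{i+1}_m(Z^j),\\
H^{i+1}_m(B^j)\to H^{i+1}_m(Z^j)\to H^{i+1}_m(Z^j/B^j).
\end{gather*}
By our assumption $H^i_m(F_*\Omega^j)$ vanishes in degree $n$, and so does
$H^{i+1}_m(Z^j/B^j)$, being a quotient of $H^{i+1}_m(\Omega^j)$. Since
$H^{d+1}_m=0$, descending induction on $i$ gives $[H^i_m(B^{d+2-i})]_n=0$ for
$2\le i\le d$. Taking $i=2$, we get $[H^2_m(\ker\Tr)]_n=0$.

The cokernel $M$ of $\Tr$ is the graded dual of $N$, and so has finite length.
Since $\omega$ and $F_*\omega$ have depth at least two, there are injections
$$
M=H^0_m(M)\hookrightarrow H^1_m(\operatorname{im}\Tr)\hookrightarrow
H^2_m(\ker\Tr).
$$
Hence $M_n=0$, that is, $N_{-n}=0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
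Let $R$ satisfy $(*)$, with $K$ perfect and with a singular locus of dimension at
most one. Suppose that $R$ is generated over $K$ in degrees at most $w$, and that
$[H^d_m(R)]_0=0$. Set $r=dw+\max\{a,-w\}$. Then $R^{(n)}$ is F--rational for each
positive integer $n$ in any of the following cases:

\noindent$(1)$\quad $d=2$ and $n>\max\{a,\,(a+w)/p\}$;

\noindent$(2)$\quad $d\ge3$, $p\ge d-1$, and $n\ge(d-2)r$;

\noindent$(3)$\quad $n\ge3^{d/3}(r+w)$.
\end{thm}

\begin{proof}
In each case $n>a$, so by Lemma \ref{reduce} it suffices to show that $n$ exceeds
$\nu=\nu(R)$. We may assume that $\nu\ge1$, and apply Lemma \ref{cartier} to
$N_{-\nu}\neq0$. If $d=2$ we get $[H^2_m(\Omega^1)]_{p\nu}\neq0$, and so
$p\nu\le a+w$ by Proposition \ref{forms} (1). This proves (1), and also (3) when
$d=2$.

Let $d\ge3$. Only forms of degree $j\le d-1$ occur in Lemma \ref{cartier}, and
for these $a+jw<r$. If $p\ge d-1$, Proposition \ref{forms} (1) shows that
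$$
p\nu<(d-1)r\qquad\text{or}\qquad\nu<(d-2)r .
$$
Since $(d-1)/p\le d-2$, we have $\nu<(d-2)r$ either way. For arbitrary $p$,
Proposition \ref{forms} (2) shows that
$$
p\nu<r+\rho_{d-2}\qquad\text{or}\qquad\nu<r+\rho_{d-3}.
$$
Since $r<\rho_{d-3}$ and $\rho_{d-2}<2\rho_{d-3}$, both give
$\nu<2\rho_{d-3}<\rho_d$.
\end{proof}

\begin{cor}\label{standard}
Let $R$ be a standard graded ring over a perfect field, which satisfies $(*)$ and
has $a(R)<0$.

\noindent$(1)$\quad If the singular locus has dimension at most one, then
$R^{(n)}$ is F--rational for all $n\ge3^{d/3}d$. If moreover $d\ge3$ and
$p\ge d-1$, this holds for all $n\ge(d-1)(d-2)$.

\noindent$(2)$\quad If $d\le3$, then $R^{(n)}$ is F--rational for all $n\ge2$.
\end{cor}

\begin{proof}
Here $w=1$ and $r=d-1$. For (2), the singular locus of the normal ring $R$ has
dimension at most $d-2\le1$, and $p\ge d-1$.
\end{proof}

\begin{ex}
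Take $R=K[X,Y,Z]/(X^2+Y^3+Z^5)$ with weights $15$, $10$, $6$, where $K$ is
perfect of characteristic $2$. Then $a=-1$ and $w=15$, so Theorem \ref{main} (1)
shows that $R^{(n)}$ is F--rational for $n>7$. This is sharp, as $R^{(7)}$ is not
F--rational by \cite[Example 3.2]{Si}.
\end{ex}

\begin{ex}
Let $d>p$, let $1\le b\le(d-1)/p$, and let $R$ be the hypersurface defined by
$X_0^{pb+1}+\dots+X_d^{pb+1}$. It has an isolated singularity, and $a=pb-d<0$.
Remark \ref{hyper} applies with $\mathfrak c=(X_0^{(p-1)b},X_1^b,\dots,X_d^b)$,
and shows that $R^{(n)}$ is not F--rational for
$$
n=(d-1)b-1 .
$$
For $p=2$, $d$ odd, and $b=(d-1)/2$, this is $(d-1)^2/2-1$. Hence a bound in
terms of $d$ alone must grow at least quadratically, and the case $d=3$ shows that
Corollary \ref{standard} (2) is sharp. The choice $p=2$, $b=1$ gives the rings of
\cite[Example 6.3]{Si}; in the last assertion of that example, the value $n=d-2$
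and its divisors should be excluded.
\end{ex}

\section{The Gorenstein case}

From now on $K$ is algebraically closed. For standard graded Gorenstein rings
with $a<0$, Theorem \ref{type} gives $\nu(R)\le d^2$ with no condition on the
singular locus. We now find the correct coefficient of $d^2$. Like Canton
\cite{Ca}, we look for parameters of low degree in the image of the trace map;
degree bounds for generators of test ideals in such rings appear in \cite{BSTZ}.
The middle step of the proof is the standard estimate for the F--pure threshold
of a maximal ideal, cf.\ \cite{TW}.

\begin{thm}\label{gor}
Let $R$ be a standard graded Gorenstein ring satisfying $(*)$. Then
$$
\nu(R)\ \le\ d\,\Big\lceil\frac{(p-1)(a+d-1)}{p}\Big\rceil .
$$
\end{thm}

\begin{proof}
Let $\kappa=\lceil(p-1)(a+d-1)/p\rceil$. Since $\omega\cong R(a)$, the trace is
an additive map $\Phi\colon R\to R$ with $\Phi(g^pf)=g\Phi(f)$, which takes
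$R_{pk-(p-1)a}$ to $R_k$ for each $k$ and kills the other graded pieces. Let $I$
be its image. Then $(R/I)(a)$ is the graded dual of $N$, and has finite length.

Let $\mathfrak q$ be the ideal of a closed point of $\Proj R$, and let
$x\notin\mathfrak q$ be a linear form. The ring $R$ is spanned by elements
$f=x^ig$, where $g$ is a product of, say, $k$ linear forms in $\mathfrak q$. As
$I\not\subseteq\mathfrak q$, some such $f$ has $\Phi(f)\notin\mathfrak q$.

We claim that $k\le(p-1)(d-1)$. In $R_{\mathfrak q}$ the element $h=f/\Phi(f)^p$
has $\Phi(h)=1$, and so $\Phi^e(h^{1+p+\dots+p^{e-1}})=1$ for all $e$. Hence
$h^{(q-1)/(p-1)}\notin\mathfrak q^{[q]}R_{\mathfrak q}$. On the other hand,
$\mathfrak qR_{\mathfrak q}$ has a reduction generated by $d-1$ elements, so
there is a constant $c$ with
$\mathfrak q^{(d-1)q+c}R_{\mathfrak q}\subseteq\mathfrak q^{[q]}R_{\mathfrak q}$
for all $q$. Thus $k(q-1)/(p-1)<(d-1)q+c$, and the claim follows on letting $q$
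grow.

By the claim, $i'=p\kappa-(p-1)a-k$ is nonnegative, and $i'\equiv i\pmod p$
because $\Phi(f)\neq0$. Therefore $\Phi(x^{i'}g)=x^{(i'-i)/p}\Phi(f)$ is an
element of $I_\kappa$ outside $\mathfrak q$. So the forms in $I_\kappa$ have no
common zero on $\Proj R$. If $\kappa=0$, then $I=R$ and $\nu(R)=0$. Otherwise
$I_\kappa$ contains a system of parameters, so $\End(R/I)\le a+d\kappa$, and
$\nu(R)\le d\kappa$.
\end{proof}

The next example shows that the coefficient $1-1/p$ cannot be lowered, even for
hypersurfaces. It rests on the known fact that a set has exponentially many
qualitatively independent partitions, see \cite{PT}; we give a direct
construction.

\begin{ex}\label{gorex}
Fix $p$, let $d$ be large, and set
$$
\ell=\lceil\log_2d\rceil,\qquad h=\ell(p-1)^2,\qquad
b=\lfloor(d-h-1)/p\rfloor\ge1 .
$$
Let $E=\{1,\dots,\ell\}\times\{1,\dots,p-1\}^2$, a set with $h$ elements, and
choose $I\subseteq\{1,2\}^\ell$ with $d-h$ elements. Each $i\in I$ gives a
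partition of $E$ into the $p-1$ blocks
$$
E(i,c)=\{(j,c_1,c_2)\in E : c_{i_j}=c\},\qquad1\le c\le p-1 .
$$
If $i\neq i'$, then every $E(i,c)$ meets every $E(i',c')$, as one sees by taking
$j$ with $i_j\neq i'_j$.

Let $S$ be the polynomial ring in the $d+1$ variables $X_i$ for $i\in I$,
$Y_\alpha$ for $\alpha\in E$, and $Y$. Let $\mathfrak y$ be the ideal generated
by $Y$ and the $Y_\alpha$, and put
$$
G_i=\sum_{c=1}^{p-1}\ \prod_{\alpha\in E(i,c)}Y_\alpha^{p-1},\qquad
\Pi=\prod_{\alpha\in E}Y_\alpha^{p-1}.
$$
Each $G_i$ is a form of degree $h$. Modulo $\mathfrak y^{[p]}$, the product of
the monomials of two blocks which meet is zero. Hence $G_iG_{i'}\equiv0$ for
$i\neq i'$, and $G_i^{p-1}\equiv(p-1)!\,\Pi=-\Pi$. Let
$$
f=\sum_{i\in I}G_iX_i^{pb+1}+g,
$$
where $g$ is a general form of degree $\delta=h+pb+1$ in $\mathfrak y^{[p]}$, and
let $R=S/fS$. Then $a(R)=\delta-d-1<0$, and
\begin{equation}\label{fp}
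f^{p-1}\equiv-\Pi\sum_{i\in I}X_i^{(p-1)(pb+1)}\pmod{\mathfrak y^{[p]}}.
\end{equation}

We check that $R$ satisfies $(*)$. If $Z$ is a variable in $\mathfrak y$, then
$Z^{\delta-1}S_1\subseteq\mathfrak y^{[p]}$. So the linear system of which $f$ is
a general member defines an immersion of the chart $Z\neq0$, and $R_Z$ is regular
by Bertini's theorem. The remaining closed points of the punctured spectrum
correspond to ideals $\mathfrak n=\mathfrak y+(X_i-\xi_i:i\in I)$ of $S$, with
the $\xi_i\in K$ not all zero. By \eqref{fp},
$$
Yf^{p-1}\equiv-Y\Pi\sum_{i\in I}\xi_i^{p(p-1)b}X_i^{p-1}\not\equiv0
\pmod{\mathfrak n^{[p]}},
$$
since the monomials with all exponents less than $p$ form a basis of
$S/\mathfrak n^{[p]}$. Also $Y$ does not divide $f$, again by \eqref{fp}.
Glassbrenner's criterion \cite[Theorem 2.3]{Gl} says that if $Y$ is a
nonzerodivisor on $R$ with $R_Y$ regular and $Yf^{p-1}\notin\mathfrak n^{[p]}$,
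then $R_{\mathfrak n}$ is strongly F--regular. Thus $R$ is F--rational on the
punctured spectrum. It follows that $R$ is normal, and hence a domain.

By \eqref{fp}, Remark \ref{hyper} applies with
$\mathfrak c=\mathfrak y+(X_i^{(p-1)b}:i\in I)$, and gives
$$
\nu(R)\ \ge\ (d-h)(p-1)b-pb\ =\ (1-1/p)\,d^2-O(d\log d).
$$
\end{ex}

Theorem \ref{gor} and Example \ref{gorex} together give:

\begin{cor}
Fix $p$, and let $R$ range over the standard graded Gorenstein rings of dimension
$d$ which satisfy $(*)$ and have $a(R)<0$. As $d\to\infty$, the largest $n$ for
which some $R^{(n)}$ is not F--rational is $(1-1/p)\,d^2+O(d\log d)$.
\end{cor}

\section{Examples in dimension four}

We finish by showing that, without the condition on the singular locus, there is
no bound in terms of $d$, even for fixed $p$. Tango \cite{Ta} found curves on
which Frobenius is not injective on the cohomology of a negative line bundle. The
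idea is to make such a curve occur as a tame cover of a line along which
$\Proj R$ is singular.

\begin{thm}\label{four}
For every prime $p$ and every integer $\beta\ge1$, there is a standard graded
ring $R$ of dimension four which satisfies $(*)$, has $a(R)<0$ and multiplicity
$(p+1)^3\beta+3(p+1)^2$, and is such that $R^{(n)}$ is not F--rational for any
$n<\beta$.
\end{thm}

\begin{proof}
{\it The ring.} Set $k=p+1$. Let $\mathcal M$ be the group of Laurent monomials
$$
x_0^{a_0}x_1^{a_1}y_0^{b_0}y_1^{b_1}z^jv^i\qquad\text{with}\quad
b_0+b_1=kj\quad\text{and}\quad a_0+a_1=i+j+\beta b_1,
$$
and give such a monomial the degree $i+j$. Let $A$ be the span of those with
$a_0,a_1,b_0,b_1,i\ge0$. This is a normal semigroup ring of dimension four. It is
standard graded, since a monomial of $A$ is a product of $i$ factors $x_0v$ or
$x_1v$, and of $j$ monomials of $A$ of degree one which involve $z$. The degree
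one monomials span a triangular prism with vertices
\begin{equation}\label{vertices}
x_cv,\qquad x_cy_0^kz,\qquad x_c^{k\beta+1}y_1^kz\qquad(c=0,1),
\end{equation}
whose five facets are given by the vanishing of $a_0,a_1,b_0,b_1$ and $i$. Let
$\mathfrak p=(x_0v,x_1v)A$, the span of the monomials of $A$ with $i\ge1$. Then
$A/\mathfrak p$ is a normal semigroup ring of dimension three. Normal semigroup
rings are Cohen--Macaulay, so $A$ and $\mathfrak p$ are maximal \CM
$A$--modules.

Choose a square free form $\phi(x_0,x_1)$ of degree $k\beta$, and adjoin an
element $u$ of degree zero with
$$
u^k=(y_0^k+\phi\,y_1^k)\,z/v\ \in\ K[\mathcal M].
$$
This equation is irreducible, by Eisenstein's criterion at $z$. Since
$u^k\mathfrak p\subseteq A$,
$$
R=A\oplus u\mathfrak p\oplus u^2\mathfrak p\oplus\dots\oplus u^p\mathfrak p
$$
is a ring. It is a standard graded \CM domain of dimension four, of rank $k$ over
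$A$. From
$$
\dim_KA_n=\sum_{j=0}^n\ \sum_{b_1=0}^{kj}(n+\beta b_1+1)
$$
we see that $A$ has multiplicity $k^2\beta+3k$, so $R$ has multiplicity
$k^3\beta+3k^2$.

\smallskip
{\it The Frobenius action.} For an $A$--module $M$, the module $H^4_m(M)$ is
naturally the quotient of $M\otimes_AK[\mathcal M]$ by the images of the five
localizations of $M$ obtained by inverting the monomials on a facet, see
\cite[Theorem 6.2.5]{BH}. Hence $H^4_m(R)$ has a basis consisting of the classes
of the elements
$$
u^l\,x_0^{a_0}x_1^{a_1}y_0^{b_0}y_1^{b_1}z^jv^i\ \in\ u^l\mathcal M,
\qquad0\le l\le p,
$$
for which $a_0,a_1,b_0,b_1<0$, with $i<0$ if $l=0$, and $i\le0$ if $l>0$. All
other elements of $u^l\mathcal M$ have class zero, and $F$ is induced by taking
$p\,$th powers. Every basis element has $j<0$ and $i\le0$, so $a(R)<0$.

Fix $n\ge1$, and let $\mathcal V\subseteq[H^4_m(R)]_{-n}$ be spanned by the
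classes of
$$
u^p\,x_0^{a_0}x_1^{a_1}y_0^{-1}y_1^{-p}z^{-1}v^{1-n},\qquad
a_0,a_1<0,\quad a_0+a_1=-n-p\beta .
$$
It has dimension $n+p\beta-1$. To compute the $p\,$th power of such an element,
write $u^{p^2}=u\,(u^k)^{p-1}$ and expand $(y_0^k+\phi y_1^k)^{p-1}$. A term which
uses $y_0^k$ has class zero, as its exponent of $y_0$ is at least $k-p=1$. What
remains is
$$
u\,\phi^{p-1}x_0^{pa_0}x_1^{pa_1}y_0^{-p}y_1^{-1}z^{-1}v^{1-pn},
$$
which has degree $-pn-\beta$ in $x_0,x_1$. Thus $F$ maps $\mathcal V$ into a
vector space of dimension $pn+\beta-1$. If $n<\beta$ this is less than
$\dim\mathcal V$, and since $K$ is perfect, $F$ has a nonzero kernel on
$\mathcal V$. So $R^{(n)}$ is not F--rational.

\smallskip
{\it The punctured spectrum.} The monomials \eqref{vertices} generate an
$m$--primary ideal of $R$. For each of them, $h$, we have
$R_h=R_{(h)}[h,h^{-1}]$, where $R_{(h)}$ is the degree zero part. Since
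F--rationality is preserved by smooth base change \cite{Ve}, it suffices to show
that each $R_{(h)}$ is F--rational. By symmetry we may take $c=1$. Let
$\lambda=x_0/x_1$, and let $\varphi=\phi(\lambda,1)$, a square free polynomial.

If $h=x_1y_0^kz$, put $\mu=x_1^\beta y_1/y_0$ and $g=1+\varphi\mu^k$. If
$h=x_1^{k\beta+1}y_1^kz$, put $\mu=y_0/(x_1^\beta y_1)$ and $g=\mu^k+\varphi$. In
both cases, with $\theta=x_1v/h$, we have $A_{(h)}=K[\lambda,\mu,\theta]$,
$\mathfrak p_{(h)}=(\theta)$, and $u^k\theta=g$. The plane curve $g=0$ is smooth
and $p$ does not divide $k$, so the ring
$$
K[\lambda,\mu,U,V]/(U^k-g)
$$
is regular. Grade it by $\mathbb Z/k\mathbb Z$, with $U$ and $V$ of degree one and
$\lambda$ and $\mu$ of degree zero. Setting $\theta=V^k$ and $u=U/V$ identifies
$R_{(h)}$ with the degree zero part. So $R_{(h)}$ is a direct summand of a
regular ring, and is F--rational.

It remains to treat $h=x_1v$. Put $\mu=y_0/(x_1^\beta y_1)$ and
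$\zeta=x_1^{k\beta}y_1^kz/v$. Then
$A_{(h)}=K[\lambda,\zeta,\mu\zeta,\dots,\mu^k\zeta]$, and $Q=R_{(h)}$ is given by
$$
Q=A_{(h)}[u]/\big(u^k-(\mu^k+\varphi)\zeta\big).
$$
The ring $Q_u$ is \'etale over the regular locus of $A_{(h)}$, and so is regular.
Let $C=K[\lambda,\mu]/(\mu^k+\varphi)$, a regular ring of dimension one. Division
with remainder by $\mu^k+\varphi$ shows that
$Q/uQ=K[\lambda]\oplus\zeta C[\zeta]$. We get an exact sequence, compatible with
Frobenius,
$$
0\to Q/uQ\to C[\zeta]\to C/K[\lambda]\to0 .
$$
Since $p$ is prime to $k$, the complement $C'=\oplus_{b=1}^pK[\lambda]\mu^b$ of
$K[\lambda]$ in $C$ is stable under Frobenius. Let $\mathfrak n$ be a maximal
ideal of $Q$ containing $u$. In the exact sequence
$$
0\to H^1_{\mathfrak n}(C')\to H^2_{\mathfrak n}(Q/uQ)\to
H^2_{\mathfrak n}(C[\zeta]),
$$
the first term is a Frobenius stable summand of $H^1_{\mathfrak n}(C)$. The
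regular rings $C$ and $C[\zeta]$ are F--split, so Frobenius is injective on both
outer terms, and hence on $H^2_{\mathfrak n}(Q/uQ)$.

We conclude by an argument of Fedder and Watanabe \cite{FW}. As $Q$ is
Cohen--Macaulay, $H^2_{\mathfrak n}(Q/uQ)$ is the annihilator of $u$ in
$H^3_{\mathfrak n}(Q)$, and its Frobenius action is $u^{p-1}F$. If the tight
closure of zero in $H^3_{\mathfrak n}(Q)$ were nonzero, it would contain some
$\eta\neq0$ with $u\eta=0$, and then $u^{q-1}F^e(\eta)\neq0$ for all $e$. But
$Q_u$ is regular, so a fixed power of $u$ kills this tight closure, which
contains every $F^e(\eta)$. This contradiction shows that $Q_{\mathfrak n}$ is
F--rational.
\end{proof}

\begin{rem}
These rings are normal, so their singular loci have dimension at most two. Hence
``dimension at most one'' cannot be replaced by ``dimension at most two'' in
Theorem \ref{main}. Moreover $\nu(R)\ge\beta-1$, while the type $t$ is at most
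the multiplicity, so that $\nu(R)\ge t/(p+1)^3-2$. Since $t\to\infty$ with
$\beta$ by Theorem \ref{type}, the linear dependence on $t$ in that theorem
cannot be improved.
\end{rem}

\begin{cor}
Fix $p$ and $d\ge2$. There exists an integer $n_0$ such that $R^{(n)}$ is
F--rational for all $n\ge n_0$, and for all standard graded rings $R$ of dimension
$d$ which satisfy $(*)$ and have $a(R)<0$, if and only if $d\le3$.
\end{cor}

\begin{proof}
The case $d\le3$ is Corollary \ref{standard}, and the case $d=4$ is Theorem
\ref{four}. For $d\ge5$, let $R'$ be the Segre product of the ring $R$ of Theorem
\ref{four} with a polynomial ring $B$ in $d-3$ variables. Then
$\Proj R'=\Proj R\times\mathbb P^{d-4}$ is F--rational. Since $R$ and $B$ have
negative $a$--invariants, the K\"unneth formula \cite[Theorem 4.1.5]{GW} shows
that $R'$ is Cohen--Macaulay, with
$$
[H^d_m(R')]_{-n}=[H^4_m(R)]_{-n}\otimes_K[H^{d-3}_m(B)]_{-n},
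$$
compatibly with Frobenius. Thus $R'$ satisfies $(*)$ and has $a(R')<0$, while its
$n\,$th Veronese subring is not F--rational for $d-3\le n<\beta$.
\end{proof}

\begin{thebibliography}{BSTZ}

\bibitem[BS]{BS} B.~Bhatt and A.~K.~Singh, {\em The F-pure threshold of a
Calabi--Yau hypersurface}, Math. Ann. {\bf 362} (2015), 551--567.

\bibitem[BSTZ]{BSTZ} M.~Blickle, K.~Schwede, S.~Takagi and W.~Zhang,
{\em Discreteness and rationality of F-jumping numbers on singular varieties},
Math. Ann. {\bf 347} (2010), 917--949.

\bibitem[BK]{BK} M.~Brion and S.~Kumar, {\em Frobenius splitting methods in
geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, {\em Cohen--Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem[Ca]{Ca} E.~Canton, {\em A note on injectivity of Frobenius on local
cohomology of global complete intersections}, arXiv:1602.05669.

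\bibitem[Ch]{Ch} M.~Chardin, {\em On the behavior of Castelnuovo--Mumford
regularity with respect to some functors}, arXiv:0706.2731.

\bibitem[Ei]{Ei} D.~Eisenbud, {\em Commutative algebra with a view toward
algebraic geometry}, Springer, 1995.

\bibitem[Fe]{Fe} R.~Fedder, {\em F-purity and rational singularity in graded
complete intersection rings}, Trans. Amer. Math. Soc. {\bf 301} (1987), 47--62.

\bibitem[FW]{FW} R.~Fedder and K.-i.~Watanabe, {\em A characterization of
F-regularity in terms of F-purity}, in: Commutative algebra, MSRI Publ. {\bf 15},
Springer, 1989, 227--245.

\bibitem[Gl]{Gl} D.~Glassbrenner, {\em Strong F-regularity in images of regular
rings}, Proc. Amer. Math. Soc. {\bf 124} (1996), 345--353.

\bibitem[GW]{GW} S.~Goto and K.-i.~Watanabe, {\em On graded rings, I}, J. Math.
Soc. Japan {\bf 30} (1978), 179--213.

\bibitem[GLP]{GLP} L.~Gruson, R.~Lazarsfeld and C.~Peskine, {\em On a theorem of
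Castelnuovo, and the equations defining space curves}, Invent. Math. {\bf 72}
(1983), 491--506.

\bibitem[Ha]{Ha} N.~Hara, {\em A characterization of rational singularities in
terms of injectivity of Frobenius maps}, Amer. J. Math. {\bf 120} (1998),
981--996.

\bibitem[HH]{HH} M.~Hochster and C.~Huneke, {\em Tight closure, invariant theory,
and the Brian\c con--Skoda theorem}, J. Amer. Math. Soc. {\bf 3} (1990), 31--116.

\bibitem[Il]{Il} L.~Illusie, {\em Complexe cotangent et d\'eformations I},
Lecture Notes in Math. {\bf 239}, Springer, 1971.

\bibitem[Iy]{Iy} S.~Iyengar, {\em Andr\'e--Quillen homology of commutative
algebras}, arXiv:math/0609151.

\bibitem[MS]{MS} V.~B.~Mehta and V.~Srinivas, {\em A characterization of rational
singularities}, Asian J. Math. {\bf 1} (1997), 249--271.

\bibitem[PT]{PT} S.~Poljak and Z.~Tuza, {\em On the maximum number of
qualitatively independent partitions}, J. Combin. Theory Ser. A {\bf 51} (1989),
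111--116.

\bibitem[Qu]{Qu} D.~Quillen, {\em On the (co-)homology of commutative rings},
Proc. Sympos. Pure Math. {\bf 17} (1970), 65--87.

\bibitem[Sc]{Sc} P.~Scheiblechner, {\em Castelnuovo--Mumford regularity and
computing the de~Rham cohomology of smooth projective varieties},
arXiv:0905.2212.

\bibitem[Si]{Si} A.~K.~Singh, {\em Veronese subrings and tight closure}, Pacific
J. Math. {\bf 192} (2000), 399--413.

\bibitem[Sm]{Sm} K.~E.~Smith, {\em Fujita's freeness conjecture in terms of local
cohomology}, J. Algebraic Geom. {\bf 6} (1997), 417--429.

\bibitem[TW]{TW} S.~Takagi and K.-i.~Watanabe, {\em On F-pure thresholds},
J. Algebra {\bf 282} (2004), 278--297.

\bibitem[Ta]{Ta} H.~Tango, {\em On the behavior of extensions of vector bundles
under the Frobenius map}, Nagoya Math. J. {\bf 48} (1972), 73--89.

\bibitem[Ve]{Ve} J.~D.~V\'elez, {\em Openness of the F-rational locus and smooth
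base change}, J. Algebra {\bf 172} (1995), 425--453.

\end{thebibliography}

\end{document}
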